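\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\noindent{\Large\bfseries Convexity in flip graphs by rounding ideal vertices}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\em Abstract.} Disarlo and Parlier proved that a shortest sequence of flips between two triangulations of a surface never removes an arc they share. We give a short proof in which triangles are projected by rounding their vertices on the circle at infinity. The argument reduces to an identity about four points, and it never has to be checked directly that the projection of a triangulation is a triangulation. We also give a shorter, independent proof of their estimate for the diameters of modular flip graphs.

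\section{Introduction}

The flip graph $\F(\Sigma)$ of a marked surface $\Sigma$ records how its triangulations are related by exchanging one arc at a time. It is a coarse model for the mapping class group. The triangulations containing a given multiarc $A$ span a subgraph $\F_A$, the \emph{stratum} of $A$, which models the stabilizer of $A$. Our main purpose is to give a simple proof of the following theorem of Disarlo and Parlier \cite[Theorem 1.1]{DP}.

\begin{theorem}\label{thm:convex}
Let $A$ be any multiarc on $\Sigma$. Every geodesic of $\F(\Sigma)$ with both endpoints in $\F_A$ lies in $\F_A$. In other words, $\F_A$ is strongly convex.
\end{theorem}

For polygons this is due to Sleator, Tarjan and Thurston \cite{STT88}. Like the later proofs, ours follows their plan, which is to find a projection that shortens any path leaving the stratum. On a surface, the work lies in constructing the projection. Disarlo and Parlier comb arcs along an arc of $A$, and follow a one-parameter family of cell decompositions to show that the outcome is a triangulation. Br\"ustle and Zhang \cite{BZ}, for surfaces without punctures, define the projection by a sequence of flips. They prove that the sequence terminates, and compare the sequences of adjacent triangulations case by case. There is also an analogous theorem for cluster algebras \cite{FGL}, which rests on the theory of Bongartz completions \cite{Cao,CGY}.

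Here we view a triangulation as the formal sum of its triangles, and define the projection on single triangles by a formula. A flip adds the boundary of a tetrahedron to this sum, and the projection sends that boundary to zero or to another such boundary. So the property of being a triangulation propagates along the projected path by itself. No intersection numbers or cell decompositions are needed, and loops, punctures and self-folded triangles require no separate cases. All the arcs of $A$ are treated at once.

The closest precedent for this argument is in work of Doyle, Ellison and Wang on minimal fillings of simplicial cycles \cite[Theorem 1]{DEW}. They use two chain maps induced by collapsing vertices, chosen so that no tetrahedron survives both. We use one such map for each region cut out by $A$ in the universal cover. Our maps preserve cyclic order, which is what allows flips to project to flips. The resulting projection is a relative of combing and of the completions in \cite{Cao}, and it is the proof, rather than the map, that we offer as new.

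The other main result of \cite{DP}, Theorem 1.4 there, concerns the quotient $\MF(\Sigma)$ of the flip graph by the mapping class group.

\begin{theorem}\label{thm:diam}
There are constants $L,U>0$ with the following property. If $\Sigma$ has genus $g$, has $n$ labelled punctures and no boundary, and is not the once-punctured torus, then
\[
L\bigl(g\log(g+1)+n\log(n+1)\bigr)\le \diam\MF(\Sigma)\le U\bigl(g\log(g+1)+n\log(n+1)\bigr).
\]
\end{theorem}

The exception is not stated in the November 2014 version of \cite{DP}, whose numbering we use. It is necessary, since in that case $\MF(\Sigma)$ is a point.

For Theorem \ref{thm:diam} the simplification is more modest. We keep the halving strategy of \cite{DP} and the encoding idea of \cite{STT92}. One greedy lemma replaces both the bound on distance by intersection number and the merging of labelled punctures. An explicit family of gluings replaces Penner's count of triangulations. We do not optimize the constants.

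Section \ref{sec:prelim} fixes notation. Sections \ref{sec:convex} and \ref{sec:diam} prove the two theorems and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and setup}

Throughout, $\Sigma$ is a compact connected oriented surface with finitely many marked points, at least one on each boundary curve. Interior marked points are \emph{punctures}. \emph{Arcs} are simple, essential, join marked points, and are taken up to isotopy. A \emph{multiarc} is a set of arcs with disjoint interiors, and a \emph{triangulation} is a maximal multiarc. We assume that $\Sigma$ can be cut into triangles. Boundary arcs belong to every triangulation, so we only list and count interior arcs.

An arc of a triangulation is \emph{flippable} if the triangles on its two sides are distinct. Flipping it replaces it with the other diagonal of the quadrilateral they form. The graph $\F(\Sigma)$ has a vertex for each triangulation and an edge of length $1$ for each flip. It is connected \cite{Hat}. Its quotient by the orientation preserving homeomorphisms that fix the labelled points is the finite graph $\MF(\Sigma)$.

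\subsection{Triangulations as sums of triangles}

We use the standard hyperbolic model of arcs (see \cite{Pen}). Give $\Sigma$ a complete hyperbolic metric of finite area, with geodesic boundary and with the marked points at infinity. Each arc has a unique geodesic representative, and disjoint arcs have disjoint representatives. The universal cover is a convex set $X\subset\mathbb H^2$, and the deck group $G$ acts on the circle at infinity $S^1$ preserving its orientation. A multiarc lifts to a locally finite family of disjoint complete geodesics, and a triangulation lifts to a tiling of $X$ by ideal triangles.

Let $C$ be the free abelian group on the $G$-orbits of three-element subsets of $S^1$. Write $[x,y,z]$ for the orbit of $\{x,y,z\}$, and set $[x,y,z]=0$ if two of the points coincide. A triangulation is determined by its triangles, so we identify it with their sum in $C$. All coefficients of this sum are $0$ or $1$. Put
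\[
\delta(x_1,x_2,x_3,x_4)=[x_1,x_2,x_4]+[x_2,x_3,x_4]-[x_1,x_2,x_3]-[x_1,x_3,x_4].
\]
We need two properties of $\delta$.

\begin{enumerate}
\item[(D1)] Suppose that $x_1,x_2,x_3,x_4$ are in counterclockwise order and that $[x_1,x_2,x_3]$ and $[x_1,x_3,x_4]$ are distinct triangles of a triangulation $T$. Then $T+\delta(x_1,x_2,x_3,x_4)$ is obtained from $T$ by flipping the arc covered by $x_1x_3$. Every flip has this form.
\item[(D2)] If $x_i=x_{i+1}$ for some $i$ modulo $4$, then $\delta(x_1,x_2,x_3,x_4)=0$.
\end{enumerate}
The first is the definition of a flip, read in $X$. In the second, two terms vanish and the other two cancel.

\section{Convexity of strata}\label{sec:convex}

\subsection{Rounding}

Fix a nonempty multiarc $A$. Its lifts cut $X$ into convex \emph{regions}. The ideal points of a region $P$ form a nonempty closed set $\partial P\subset S^1$. For $x\in S^1$, define
\[
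r_P(x)=\text{the first point of $\partial P$ met when moving clockwise from $x$,}
\]
with $r_P(x)=x$ if $x\in\partial P$. This is the analogue of rounding a real number down to an integer.

The fibres of $r_P$ are intervals, and each contains its own image. So, given four points in counterclockwise order, either two cyclically consecutive ones have the same image, or the four images are distinct and in counterclockwise order.

Write $[u,v)$ for the half-open interval running counterclockwise from $u$ to $v$.

\begin{lemma}\label{lem:round}
\begin{enumerate}
\item[(i)] If the geodesic $uv$ is a lift of an arc of $A$, then $r_P$ is constant on whichever of $[u,v)$ and $[v,u)$ lies across $uv$ from $P$.
\item[(ii)] Three given points of $S^1$ have distinct images under $r_P$ for at most one region $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $[u,v)$ lies across $uv$ from $P$, then $(u,v)$ misses $\partial P$. So $r_P=r_P(u)$ on $[u,v)$.

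(ii) Two distinct regions $P$ and $P'$ lie on opposite sides of some lift $uv$. By (i), $r_P$ is constant on one of $[u,v)$, $[v,u)$ and $r_{P'}$ is constant on the other. These intervals cover $S^1$, so one of them contains two of the three points.
\end{proof}

\subsection{The projection theorem}

Define a homomorphism $\pi:C\to C$ by
\[
\pi[x,y,z]=\sum_P\,[r_P(x),r_P(y),r_P(z)].
\]
By Lemma \ref{lem:round}(ii), at most one term is nonzero. The sum depends only on the orbit of $\{x,y,z\}$, because $G$ permutes the regions and $r_{\gamma P}\circ\gamma=\gamma\circ r_P$ for $\gamma\in G$. Thus $\pi$ sends each generator to a generator or to zero.

\begin{theorem}\label{thm:proj}
Let $T$ be a triangulation.
\begin{enumerate}
\item[(a)] If $T\in\F_A$, then $\pi(T)=T$.
\item[(b)] If $T'$ is obtained from $T$ by flipping an arc of $A$, then $\pi(T')=\pi(T)$.
\item[(c)] If $T'$ is obtained from $T$ by any flip and $\pi(T)$ is a triangulation, then $\pi(T')$ is equal to $\pi(T)$ or is obtained from it by a flip.
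\end{enumerate}
\end{theorem}

\begin{proof}
(a) A lift of a triangle of $T$ lies in some region $P$. Then $r_P$ fixes its vertices, and this gives the one nonzero term.

For the other two parts, write $T'=T+\delta(x_1,x_2,x_3,x_4)$ as in (D1). Then
\begin{equation}\label{eq:flip}
\pi(T')-\pi(T)=\sum_P\delta\bigl(r_P(x_1),r_P(x_2),r_P(x_3),r_P(x_4)\bigr).
\end{equation}

(b) Here $x_1x_3$ is a lift of an arc of $A$. By Lemma \ref{lem:round}(i), every $r_P$ identifies $x_1$ with $x_2$, or $x_3$ with $x_4$. By (D2), every term of \eqref{eq:flip} vanishes.

(c) By (D2), the term of $P$ vanishes unless the points $y_i=r_P(x_i)$ are distinct and in counterclockwise order. If no region has this property, then $\pi(T')=\pi(T)$. Otherwise exactly one does, by Lemma \ref{lem:round}(ii), and
\[
\pi(T')=\pi(T)+\delta(y_1,y_2,y_3,y_4).
\]
Now $[y_1,y_2,y_3]$ and $[y_1,y_3,y_4]$ are the images under $\pi$ of two distinct triangles of $T$, and the other triangles of $T$ contribute nonnegatively to $\pi(T)$. Since $\pi(T)$ has coefficients $0$ and $1$, these two images are distinct triangles of $\pi(T)$. So (D1) applies.
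\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $T_0,\dots,T_m$ be a path with endpoints in $\F_A$. By (a), $\pi(T_0)=T_0$ and $\pi(T_m)=T_m$. By (c) and induction on $i$, each $\pi(T_i)$ is a triangulation, equal or adjacent to the previous one. If the path leaves $\F_A$, then one of its steps flips an arc of $A$, and by (b) that step collapses. Deleting repetitions gives a shorter path from $T_0$ to $T_m$.
\end{proof}

\begin{remark}
As $\F(\Sigma)$ is connected, the same induction shows that $\pi(T)$ is a triangulation for every $T$. Its triangles lift into regions, so none of its arcs crosses $A$, and it contains $A$ by maximality. Hence $\pi$ is a $1$-Lipschitz retraction of $\F(\Sigma)$ onto $\F_A$, as is the projection of \cite[Section 3]{DP}.
\end{remark}

\section{Diameters of modular flip graphs}\label{sec:diam}

In this section $\Sigma$ is as in Theorem \ref{thm:diam}.

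\subsection{The upper bound}

We use the classical device of flipping towards a fan, which appears in \cite{STT88} for polygons and in \cite{DP} for unlabelled punctures.

\begin{lemma}\label{lem:fan}
Let $v$ be a marked point of a connected surface, triangulated with $\kappa$ interior arcs. After at most $\kappa$ flips, every interior arc has an end at $v$.
\end{lemma}

\begin{proof}
Suppose that some interior arc has no end at $v$. Follow a path from $v$, transverse to the triangulation, until it first meets such an arc $e$. The triangle it is leaving has a corner at $v$, necessarily opposite $e$. The arc $e$ is flippable, since otherwise all corners of this triangle would be at ends of $e$. Flipping it gives an arc with an end at $v$.
\end{proof}

A \emph{piece} of type $(g,S)$ is a surface of genus $g$, with a set $S$ of labelled punctures and one boundary loop carrying one marked point $p$. We also give $\Sigma$ a type $(g,S)$, by calling one of its punctures $p$ and letting $S$ consist of the others. In both cases the \emph{size} is $N=g+|S|$, and triangulations have at most $6N$ interior arcs.

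\begin{lemma}\label{lem:split}
Let $\Lambda$ be $\Sigma$ or a piece, of type $(g,S)$ and size $N\ge2$. If $S\ne\emptyset$, let $h=0$ and choose $S_1\subset S$ with $\lceil|S|/2\rceil$ elements. Otherwise let $h=\lfloor g/2\rfloor$ and $S_1=\emptyset$. If $\Lambda_1$ and $\Lambda_2$ are pieces of types $(h,S_1)$ and $(g-h,S\setminus S_1)$, then
\[
\diam\MF(\Lambda)\le 36N+\diam\MF(\Lambda_1)+\diam\MF(\Lambda_2).
\]
\end{lemma}

\begin{proof}
Take any triangulation of $\Lambda$. We first cut along some of its arcs.

If $S\neq\emptyset$, apply Lemma \ref{lem:fan} at $p$. Every puncture of $S$ is now joined to $p$ by an arc, and we cut along one such arc for each puncture of $S_1$. If $S=\emptyset$, repeat the following operation from \cite{DP} $h$ times. Cut along a nonseparating arc, and then along an arc joining the two resulting boundary curves. The first arc exists because the dual graph is not a tree, and the second because the $1$-skeleton is connected.

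Either way we get a connected surface $\Lambda'$ of genus $g-h$, with punctures $S\setminus S_1$ and one boundary curve. List its boundary vertices as $v_0,v_1,\dots,v_k=v_0$ following the orientation, with $v_0$ a copy of $p$. If $\Lambda$ is a piece, arrange that $v_{k-1}v_k$ is its boundary loop.

Apply Lemma \ref{lem:fan} to $\Lambda'$ at $v_0$. Now no interior arc has both ends among $v_1,\dots,v_{k-1}$. So a triangle has at most two corners among these vertices, and if it has two, they are joined by a boundary side. Walking once around the boundary from $v_0$, we therefore pass exactly once through each triangle with such a corner. These triangles, glued along the arcs crossed, form a polygon with consecutive corners $v_0,\dots,v_k$. Apply Lemma \ref{lem:fan} to this polygon at the corner $v_0$. The triangulation now contains the arcs $b=v_0v_k$ and $b'=v_0v_{k-1}$ of the polygon. We have used at most $18N$ flips.

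Back in $\Lambda$, the loop $b$ cuts off a copy of $\Lambda_2$. If $\Lambda=\Sigma$, the rest is a copy of $\Lambda_1$. If $\Lambda$ is a piece, the rest consists of a triangle, bounded by $b'$, the boundary loop and $b$ in this order, and a copy of $\Lambda_1$ bounded by $b'$. This decomposition is unique up to the mapping class group. So any two vertices of $\MF(\Lambda)$ can be brought to it with $36N$ flips in all, and then made to agree separately in $\Lambda_1$ and in $\Lambda_2$.
\end{proof}

Apply the lemma recursively, starting from $\Sigma$, which has size $N=g+n-1\ge2$. At each level the sizes add up to at most $N$. The punctures are halved first and then the genus, so after at most $2\lceil\log_2N\rceil+1$ levels all pieces have size $1$. There are only two topological types of size $1$, and so
\[
\diam\MF(\Sigma)\le 36N\bigl(2\lceil\log_2N\rceil+1\bigr)+O(N).
\]
Since $\max(g,n)\ge N/2$, this proves the upper bound of Theorem \ref{thm:diam}.

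\subsection{The lower bound}

Triangulations of $\Sigma$ have $t=4g+2n-4$ triangles. The next lemma is the encoding argument of \cite{STT92}, written directly for flips.

\begin{lemma}\label{lem:ball}
A ball of radius $m$ in $\F(\Sigma)$ has at most $4^{t+2m}$ vertices.
\end{lemma}

\begin{proof}
Fix orderings of all arcs, of all triangles, and of the sides of each triangle. Consider a sequence of at most $m$ flips from the centre $T$. Give each triangle of $T$, and each newly created triangle, one of four marks: the side that is flipped when it is destroyed, or a blank if it survives.

Unless the sequence is empty, some arc $e$ of $T$ is marked from both sides. For any such $e$, the first flip to destroy either adjacent triangle is the flip of $e$. Earlier flips involve other triangles, so this flip can be moved to the front without changing the marks or the endpoint. By induction we may assume that every step flips the first arc that is marked from both sides. The sequence can then be recovered from the $t$ initial marks, followed by two marks per flip. Pad this list with blanks to length $t+2m$.
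\end{proof}

\begin{lemma}\label{lem:count}
The graph $\MF(\Sigma)$ has at least $g!\,(n-1)!/(3t)$ vertices.
\end{lemma}

\begin{proof}
Fix a triangulated polygon with $4g+2n-2$ sides. For permutations $\sigma$ and $\tau$, glue its sides according to the word
\[
\prod_{i=1}^g\bigl(a_ib_ia_i^{-1}\bigr)\ \prod_{i=1}^g\bigl(b_{\sigma(i)}^{-1}\bigr)\ \prod_{j=1}^{n-1}\bigl(c_{\tau(j)}c_{\tau(j)}^{-1}\bigr).
\]
Gluing $a_i$ makes $b_i$ a loop, so each bracketed block begins and ends at the same point. Hence all corners between blocks become one point, and every $b_i$ is based there. Label this point $n$. The only other vertices are the tips between $c_j$ and $c_j^{-1}$, which we label $j$. By the Euler characteristic the genus is $g$, so we obtain a vertex of $\MF(\Sigma)$.

Fix a corner of one triangle of the polygon. Given the resulting triangulation of $\Sigma$ and the position of this corner, we can lay out the polygon triangle by triangle and read off $\sigma$ and $\tau$. There are $3t$ possible positions, so each vertex arises from at most $3t$ pairs $(\sigma,\tau)$.
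\end{proof}

Let $D=\diam\MF(\Sigma)$. A ball of radius $D$ in $\F(\Sigma)$ maps onto $\MF(\Sigma)$, so $4^{t+2D}\ge g!\,(n-1)!/(3t)$. Taking logarithms,
\[
2D\log4\ \ge\ g\log(g+1)+n\log(n+1)-O(g+n).
\]
This gives the lower bound for all but finitely many $(g,n)$. For the rest it suffices to show that $D\ge1$, and then to decrease $L$.

If $n\ge2$, some triangulation has a labelled puncture of valence $1$, and flipping the loop around it changes this valence. If $n=1$ and $g\ge2$, some triangulation contains a separating arc, whereas one obtained by gluing opposite sides of a triangulated $4g$-gon contains none. In both cases $\MF(\Sigma)$ has at least two vertices. This completes the proof of Theorem \ref{thm:diam}. \qed

\end{document}
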